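\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}

\newcommand{\setcover}{\textsc{SetCover}\xspace}
\newcommand{\chase}{\textsc{WideChase}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Approximate Set Cover Needs\\ Nearly Logarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel algorithms have matched the logarithmic approximation ratio of greedy \setcover for more than thirty years, and their depth on the CRCW PRAM has come down to $O(\log^2 n\log\log n)$. This model solves many approximate problems in constant or $\poly(\log\log n)$ depth. We show that \setcover is not one of them.

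Every randomized CRCW PRAM with polynomially many processors needs depth $\Omega(\log n/\log\log n)$ to approximate unweighted \setcover within any polylogarithmic factor. The bound is unconditional. It also holds for estimating the optimum value, for dominating set, and for packing and covering linear programs. Any asymptotically larger bound would separate $\mathsf{NC}$ from $\mathsf{NC}^1$.

The main ingredient is a new circuit lower bound. For every polynomial size bound, we give a program of $O(R)$ table lookups that circuits of this size can evaluate only in depth $\Omega(R)$, for all $R\le \log n/\log\log n$. We also show that a fully scalable MPC algorithm for \setcover with $o(\log n/\log\log n)$ rounds would speed up every long program of table lookups by an unbounded factor.
\end{abstract}

\section{Introduction}

The greedy algorithm for \setcover has approximation ratio $H_\Delta=O(\log\Delta)$, where $\Delta$ is the size of the largest set. Each of its choices depends on the earlier ones, and a long line of work asks how much of this dependence can be removed~\cite{BRS94,RV98,BPT11,DDLM24}. Dhulipala, Dinitz, \L\k{a}cki and Mitrovi\'c~\cite{DDLM24} recently obtained a $(1+\epsilon)H_\Delta$-approximation in depth $O(\log^2 n\log\log n)$ on the CRCW PRAM. In the Massively Parallel Computation (MPC) model with sublinear space, they need roughly $\log^{3/2}n$ rounds.

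All of these algorithms go through $\Theta(\log\Delta)$ classes of set sizes, one after another. Must every algorithm take that many sequential steps? For exact problems such questions are often settled by a reduction from parity, which needs depth $\Omega(\log n/\log\log n)$ on the CRCW PRAM~\cite{BH89}. Approximation is the standard way around that bound: for example, approximate counting has constant depth~\cite{AB84}. We are not aware of any previous superconstant lower bound on the CRCW depth of \setcover at the ratios that the algorithms achieve.

In this paper we prove a nearly logarithmic lower bound, which persists even if the algorithm is allowed a much worse ratio and any polynomial amount of work.

\subsection{Our Contribution}

An instance is a bipartite graph between sets and elements, and $n$ is its number of vertices. We write $f$ for the largest number of sets that contain one element.

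\paragraph*{\setcover in PRAM}
Our main result is unconditional.

\begin{result}[Theorem~\ref{thm:pram} and Corollary~\ref{cor:others} rephrased]\label{res:pram}
A randomized CRCW PRAM with polynomially many processors and $O(\log n)$-bit words that computes an $\alpha$-approximation of unweighted \setcover has depth
\[
\Omega\left(\frac{\log\Delta}{\log(\alpha\log n)}\right).
\]
In particular, a polylogarithmic ratio requires worst-case depth $\Omega(\log n/\log\log n)$, and no ratio $n^{o(1)}$ can be achieved in constant depth. These two conclusions also hold for estimating the optimum, for dominating set, and for packing and covering linear programs.
\end{result}

Thus the number of size classes is a lower bound on the depth, up to a factor $O(\log\log n)$. As a function of $n$, Result~\ref{res:pram} is as strong as it can be without a breakthrough in complexity theory. Every function in $\mathsf{NC}^1$ has unbounded fan-in circuits of polynomial size and depth $O(\log n/\log\log n)$, and approximate \setcover is in $\mathsf{NC}$~\cite{BRS94}. Hence an asymptotically larger bound would separate these classes. Table~\ref{tab:pram} compares the result with known algorithms.

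\begin{table}[t]
\centering
\begin{tabular}{cccc}
\toprule
Ref. & Approx.\ Factor & Work & Depth\\
\midrule
\cite{BRS94} & $(1+\epsilon)H_\Delta$ & $O(m\log^5 n)$ & $O(\log^5 n)$\\
\cite{RV98} & $2(1+\epsilon)H_\Delta$ & $O(m\log^3 n)$ & $O(\log^3 n)$\\
\cite{BPT11} & $(1+\epsilon)H_\Delta$ & $O(m)$ & $O(\log^3 n)$\\
\cite{DDLM24} & $(1+\epsilon)H_\Delta$ & $O(m)$ & $O(\log^2 n\log\log n)$\\
\midrule
Here & $\poly(\log n)$ & $\poly(n)$ & $\Omega(\log n/\log\log n)$\\
Here & $n^{o(1)}$ & $\poly(n)$ & $\omega(1)$\\
\bottomrule
\end{tabular}
\caption{Bounds for randomized \setcover algorithms on the CRCW PRAM. Here $m$ is the total size of all sets and $\epsilon>0$ is a constant.}\label{tab:pram}
\end{table}

\paragraph*{Table Lookups in Small Depth}
The proof goes through a pointer chasing problem that we call \chase. It has $R$ stages. Each stage reads one entry from each of $w$ tables of size $N$, and mixes the answers to obtain the next $w$ addresses.

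\begin{result}[Theorem~\ref{thm:chase} rephrased]\label{res:chase}
For every constant $C$ there is a constant $w$ such that, for $R\le\log N/\log\log N$, unbounded fan-in circuits of size $N^C$ need depth $\Omega(R)$ to compute \chase.
\end{result}

One processor solves this problem in $O(R)$ steps, so the bound is tight. Note that the function has a decision tree of depth $O(\log^2N)$, and hence a DNF of quasipolynomial size. The proof must therefore tell polynomial size from quasipolynomial size, which the usual arguments for parity do not do.

\paragraph*{\setcover in MPC}
A superconstant MPC lower bound for a problem in $\mathsf{P}$, against polynomially many machines, would imply $\mathsf{NC}^1\ne\mathsf{P}$~\cite{RVW18}. In this model we obtain a reduction.

\begin{result}[Theorem~\ref{thm:mpc} rephrased]\label{res:mpc}
Suppose that \setcover has a polylogarithmic approximation in $o(\log n/\log\log n)$ MPC rounds, with $n^\delta$ space per machine and polynomial total space. Then every straight-line program of $L$ lookups in $N\times N$ tables, where $\log N\le L\le N$, can be evaluated in $o(L)$ rounds, with $O(N^{4\delta})$ space per machine and polynomial total space.
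\end{result}

If Result~\ref{res:chase} also holds in MPC, this gives a lower bound of $\Omega(\log n/\log\log n)$ rounds for small $\delta$. We do not prove that it does. Also, our instances have large $f$, so our results say nothing about $f$-approximation or about matchings in hypergraphs of small rank.

\subsection{Further Related Work}

\paragraph*{Lower Bounds for Covering Problems}
Positive linear programs can be approximated in $\mathsf{NC}$~\cite{LN93}, while solving them exactly is $\mathsf{P}$-complete~\cite{TX98}. Lai~\cite{Lai19} proved that constant-depth circuits cannot approximate parameterized dominating set, using Lin's gap reduction~\cite{Lin19}. That approach concerns ratios below $\ln n$, and it does not apply to the linear program. Kuhn, Moscibroda and Wattenhofer~\cite{KMW16} proved lower bounds in the \textsc{Local} model. These yield a conditional $\Omega(\log\log n)$ bound for component-stable MPC algorithms~\cite{GKU19}.

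\paragraph*{Pointer Chasing and \setcover}
Chakrabarti and Wirth~\cite{CW16} encoded pointer jumping in \setcover to prove streaming lower bounds. Assadi and Sundaresan~\cite{AS26} recently settled the pass complexity of the problem, also by a reduction from pointer chasing. Our reduction takes from~\cite{CW16} the idea that each correct pointer shrinks the uncovered part of the universe. Creating gaps with error-correcting codes is also standard (see, e.g.,~\cite{KLM19}). A single chain of pointers does not suffice for us, since pointer doubling follows $L$ pointers in depth $O(\log L)$.

\paragraph*{Depth Lower Bounds}
For connectivity at distance $k$, lower bounds on the depth of polynomial-size circuits are known~\cite{BIP98,Ros14,COST16}, but doubling limits them to $O(\log k)$. The closest work in technique is Rossman's lower bound for $k$-clique~\cite{Ros08}. From it we take the idea of asking which parts of a planted structure each gate depends on, and Lemma~\ref{lem:detached} is an analogue of his sensitivity lemma. Our new step is Lemma~\ref{lem:layer}, which bounds the progress of one layer of gates. The shape of \chase is that of a substitution--permutation network (see, e.g.,~\cite{MV15}) whose substitution tables are the input. Relative to a random oracle, chains of lookups are known to resist parallelization by circuits~\cite{Mil92} and in MPC~\cite{CHS20}. In our setting there is no oracle, and the algorithm can read all tables in one step.

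\subsection{Outline}
Section~\ref{sec:prelim} fixes the models and tools. Section~\ref{sec:overview} states the two main ingredients and explains the ideas behind them. We prove them in Sections~\ref{sec:reduction} and~\ref{sec:chase}, and apply them to the PRAM in Section~\ref{sec:pram} and to MPC in Section~\ref{sec:mpc}.

\section{Preliminaries}\label{sec:prelim}

We write $\OPT$ for the size of a smallest cover and $\OPT^*\le\OPT$ for the least total weight of a fractional cover. An instance is given by sorted adjacency lists for both sets and elements, together with all degrees and list offsets. Our proofs work equally well for the incidence matrix.

We say that an algorithm \emph{$\alpha$-approximates} \setcover if, with probability at least $2/3$, it outputs a cover, possibly fractional, of weight at most $\alpha\cdot\OPT$. The output has one word per set. Alternatively, the algorithm may output a single word holding a number in $[\OPT^*,\alpha\cdot\OPT]$. Bounds on the expected ratio and depth imply such a guarantee, up to constant factors, by Markov's inequality.

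\subparagraph*{Notation.}
Logarithms are in base $2$. Ranges of indices are sets of integers, and $[k]=\{1,\dots,k\}$. Throughout, $N=2^\ell$ and $\F$ is the field with $N$ elements. We fix a basis of $\F$ over $\F_2$, so that field elements are $\ell$-bit strings and addition is bitwise. A function of a set $J$ \emph{depends on} a coordinate if adding that coordinate to some $J$ changes its value.

\subparagraph*{Models.}
A \emph{$c$-bounded PRAM} has at most $n^c$ processors and $n^c$ shared memory words. Words and processor states have $c\log n$ bits, and any larger private memory is part of the shared memory. In one step a processor reads a word, draws a random word, updates its state by an arbitrary function, and writes a word. Write conflicts are won by the processor with the smallest index. The program may depend on $n$ arbitrarily. The \emph{depth} is the number of steps.

A \emph{circuit} has AND and OR gates of unbounded fan-in, and its input is an array of cells. Its leaves are \emph{literals}, which are arbitrary Boolean functions of a single cell. Literals count as gates of depth $0$, and the size is the number of gates.

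In MPC, computation proceeds in synchronous rounds. In each round the amount that a machine stores, sends and receives is bounded by its space.

\subparagraph*{Probability tools.}
We use Harris's inequality~\cite{Har60}: for increasing events on a set with independently sampled members, the probability of their intersection is at least the product of their probabilities.

A \emph{$p$-random restriction} leaves each Boolean variable free with probability $p$, and otherwise fixes it to a uniform bit, independently. The switching lemma~\cite{Has86} (see~\cite{OD14} for this form) says that a DNF or CNF of width $D$ has decision tree depth at least $k$ after such a restriction with probability at most $(5pD)^k$. It has the following standard consequence~\cite{LMN93}.

\begin{lemma}\label{lem:switch}
Consider a circuit on Boolean variables of size at most $S$ and depth at most $d$, and let $D\ge1$ be an integer. After a $(10D)^{-d}$-random restriction, it has a decision tree of depth at most $D$, except with probability $S2^{-D}$.
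\end{lemma}
\begin{proof}
Apply $d$ successive $1/(10D)$-random restrictions. If all gates of depth at most $t$ have decision trees of depth at most $D$, then each gate of depth $t+1$ is a DNF or CNF of width $D$. The next restriction gives it such a tree except with probability $2^{-D}$. Take a union bound over the gates.
\end{proof}

\section{Technical Overview}\label{sec:overview}

The proof has two independent parts. The first shows that one approximate \setcover computation can execute about $\log n/\log\log n$ consecutive table lookups. The second shows that these lookups cannot be parallelized.

\subsection{From Lookups to \setcover}

A \emph{lookup program} of length $L$ has registers $x_0,\dots,x_L\in\F$, where $x_0=0$. Step $t\in[L]$ has two fixed indices $t',t''<t$ and a table $\phi_t:\F^2\to\F$, and it computes
\[
x_t=\phi_t(x_{t'},x_{t''}).
\]
The program \emph{accepts} if the first bit of $x_L$ is $1$.

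\begin{lemma}\label{lem:gap}
Let $N\ge16$, and let $q\ge2$ be a power of two with $q^{L+1}\le N$. Every lookup program of length $L$ can be mapped to a \setcover instance with fewer than $N^4$ vertices and sets of size at most $q^{L+1}$, such that:
\begin{enumerate}
\item[(a)] if the program accepts, then $\OPT\le L+2$;
\item[(b)] if the program rejects, then $\OPT^*\ge q/\ell$;
\item[(c)] the vertex set and the degrees do not depend on the tables, and each entry of each sorted adjacency list depends on at most one table entry.
\end{enumerate}
\end{lemma}

An element of the instance names a hash function and guesses the hash of every register. Each table entry gives a set, which covers the elements that agree with its two arguments but disagree with its value. The $L$ entries read by the program cover all wrong guesses. If the program rejects, every set covers only a few correct guesses. A register has $\Theta(\log n)$ bits, but for a polylogarithmic gap its hash needs only $O(\log\log n)$ bits. This is why $\Theta(\log n/\log\log n)$ registers fit in a universe of polynomial size.

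\subsection{A Chase That Cannot Be Doubled}

Pointer doubling tries all possible intermediate states. We defeat it by making the state longer than the logarithm of the circuit size.

Fix $w\le N/2$ and a matrix $A\in\F^{w\times w}$ all of whose square submatrices are invertible. A Cauchy matrix has this property. The input of $\chase_{w,R}$ is an array $X$ with a value in $\F$ for each \emph{cell} $(i,j,a)\in[R]\times[w]\times\F$. Starting with $a_1=0\in\F^w$, stage $i$ computes
\[
c_{i,j}=(i,j,a_{i,j}),\qquad v_{i,j}=X(c_{i,j})\quad (j\in[w]),\qquad a_{i+1}=Av_i.
\]
We call the $c_{i,j}$ the \emph{visited} cells. The output is the first bit of $v_{R,1}+\dots+v_{R,w}$.

\begin{theorem}\label{thm:chase}
For every integer $C\ge1$ there are $w$ and $\kappa>0$ such that the following holds for all large enough $N$ and all $R\ge1$. If a circuit of size at most $N^C$ computes $\chase_{w,R}$ on all but a $2^{-w-2}$ fraction of the inputs, then its depth is at least $\kappa\cdot\min\{R,\ \ell/\log\ell\}$.
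\end{theorem}

To measure progress, take a random input and overwrite subsets of the cells visited in stage $i$ with fresh values. A gate \emph{tracks} stage $i$ if it depends on at least $K$ of these cells, where $K$ is a large constant. The output gate tracks the last stage with constant probability. We show that gates of depth $t$ are unlikely to track any stage beyond $O(t)$.

Suppose that we \emph{cut} the chase by overwriting $K$ visited cells of stage $i-1$. The old addresses of stage $i$ are then $K$-wise independent, given the new input. A small circuit is sensitive to few cells. So the probability that it still depends on $K$ of the old cells is $N^{-\Omega(K)}$, which is small enough for a union bound over the gates.

Now let $g$ be an OR gate that tracks stage $i$, and suppose that its inputs do not track the preceding stages. Most inputs that are responsible for $g$ tracking stage $i$ do not notice a typical cut. This is not yet a contradiction, because the cut may turn on other inputs, which mask them. We remove the masking inputs by replacing $g$ with the OR of a \emph{random sample} of its inputs. Sampling succeeds often enough unless the masking inputs outnumber the responsible ones by a factor $N^{1/4}$. If that happens for many cuts, then $g$ reacts to stage $i-1$ through $N^{1/4}$ times as many inputs, and we repeat the argument there. The fan-in is at most $N^C$, so we move back only $O(C)$ stages.

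\section{Analysis of the Reduction}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For $x\in\F$ with bits $x^{(0)},\dots,x^{(\ell-1)}$ and for $s\in\F_q$, let $h_s(x)=\sum_k x^{(k)}s^k\in\F_q$. If $x\ne y$, then $h_s(x)=h_s(y)$ for fewer than $\ell$ values of $s$.

\paragraph*{The instance.}
The \emph{ordinary elements} are all tuples $(s,z_1,\dots,z_L)\in\F_q^{L+1}$, and we put $z_0=0=h_s(x_0)$. There is one more element $e^*$. The \emph{main sets} are
\begin{align*}
S_{t,a,b}&=\{(s,z): z_{t'}=h_s(a),\ z_{t''}=h_s(b),\ z_t\ne h_s(\phi_t(a,b))\} &&\text{for } t\in[L],\ a,b\in\F,\\
S_a&=\{(s,z): z_L=h_s(a)\} &&\text{for } a\in\F \text{ with first bit } 1.
\end{align*}
The size of a main set does not depend on the tables, since the condition on $z_t$ always excludes exactly one value. We discard the empty main sets.

To fix the degrees of the elements, we add a singleton set $P_{S,e}$ for every main set $S$ and every ordinary element $e$. It equals $\{e^*\}$ if $e\in S$, and $\{e\}$ otherwise. Every element now lies in some set. Since $L+1\le\ell$, there are at most $\ell N^2$ main sets, $\ell N^3$ singletons and $N+1$ elements. This is fewer than $N^4$ vertices.

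\paragraph*{The gap.}
Call an ordinary element \emph{correct} if $z_t=h_s(x_t)$ for all $t$. There are $q$ correct elements, one for each $s$. For any other ordinary element, let $t$ be the first index with $z_t\ne h_s(x_t)$. This element lies in $S_{t,x_{t'},x_{t''}}$, so $L$ sets cover all such elements. If the program accepts, then $S_{x_L}$ covers the correct elements and one singleton covers $e^*$. This proves~(a).

Suppose that the program rejects. The set $S_{t,x_{t'},x_{t''}}$ contains no correct element. If $(a,b)\ne(x_{t'},x_{t''})$, then $S_{t,a,b}$ contains the correct element for $s$ only if $h_s(a)=h_s(x_{t'})$ and $h_s(b)=h_s(x_{t''})$. This holds for fewer than $\ell$ values of $s$. The same bound holds for each $S_a$, because $a\ne x_L$. Thus every set contains at most $\ell$ of the $q$ correct elements, which proves~(b).

\paragraph*{The encoding.}
Fix an order of the elements. Order the sets so that each main set $S$ is directly followed by its singletons $P_{S,e}$, in the order of $e$. The lists of $S$ and of its singletons have fixed lengths and are determined by at most one table entry. The list of an ordinary element $e$ has one position for each main set $S$, which holds either $S$ or $P_{S,e}$. The list of $e^*$ has a block of $|S|$ positions for each $S$, which holds the sets $P_{S,e}$ with $e\in S$. All these lists are sorted, and (c) follows.
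\end{proof}

\section{Analysis of the Wide Chase}\label{sec:chase}

In this section we prove Theorem~\ref{thm:chase}. Fix $C$ and set
\[
K=4C+8,\qquad M=4C+1,\qquad w=3K^4,\qquad \theta=N^{1/4},\qquad D=(C+K)\ell.
\]
We assume that $N$ is large in terms of $C$. We fix a circuit of size at most $N^C$ whose depth $d$ satisfies
\begin{equation}\label{eq:depth}
d\le\frac{\ell}{Mw\log(10D)}.
\end{equation}

Let $X$ and $Y$ be independent uniformly random inputs. The cells $c_{i,j}$ always refer to the chase on $X$. For $J\subseteq[R]\times[w]$, let $(X^J,Y^J)$ be the pair obtained by exchanging the values of $X$ and $Y$ on the cells $c_{i,j}$ with $(i,j)\in J$. We call the members of $\{i\}\times[w]$ the \emph{coordinates of stage $i$}.

\begin{observation}\label{obs:swap}
For every fixed $J$, the pair $(X^J,Y^J)$ is uniformly distributed. Moreover, suppose that $J$ only has coordinates of stages after $r$, and $S$ only has coordinates of stage $r$. Then applying the exchange for $S$ to the pair $(X^J,Y^J)$ gives $(X^{J\cup S},Y^{J\cup S})$.
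\end{observation}
\begin{proof}
We can recover the chase on $X$ from $(X^J,Y^J)$ stage by stage. Given $a_i$, we read $v_{i,j}$ from $Y^J$ if $(i,j)\in J$, and from $X^J$ otherwise. We can then undo the exchange, so the map is a bijection. For the second statement, $X^J$ and $X$ agree on all stages up to $r$, so they visit the same cells in stage $r$.
\end{proof}

A gate $g$ \emph{tracks} stage $r$ under $(X,Y)$ if the function $S\mapsto g(X^S)$, for $S\subseteq\{r\}\times[w]$, depends on at least $K$ coordinates. Let $\cB_{t,r}$ be the set of pairs $(X,Y)$ under which some gate of depth at most $t$ tracks stage $r$. A literal reads a single cell, so it never tracks a stage.

\subsection{Circuits Lose the Chase After a Cut}

\begin{lemma}\label{lem:detached}
Let $2\le r\le i\le R$ with $i-r<M$, and let $Z$ be a set of $K$ coordinates of stage $r-1$. Let $F$ be any circuit of size at most $N^C$ and depth at most $d$. Let $\cE(F,Z,i)$ be the event that the function
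\[
J\mapsto F(X^{Z\cup J}),\qquad J\subseteq[r,i]\times[w],
\]
depends on at least $K$ coordinates of stage $r$. Then $\Pr[\cE(F,Z,i)]\le N^{-K/2}$.
\end{lemma}

\begin{proof}
Write $\cE=\cE(F,Z,i)$ and $W=X^Z$. Let $\sigma\in\F^K$ consist of the overwritten values $v_{r-1,j}$ with $(r-1,j)\in Z$. By Observation~\ref{obs:swap}, $W$ and $Y^Z$ are independent and uniform. The vector $\sigma$ is the content of $Y^Z$ on $K$ cells of stage $r-1$ that are determined by $W$. Hence $W$, $\sigma$, and the part of $Y$ on stages $r,\dots,R$ are independent and uniform.

We may therefore generate them as follows. For every cell $c$ of stages $r,\dots,R$, draw two uniform values $U_0(c),U_1(c)$ and a uniform bit $y_c$. Put $W(c)=U_{y_c}(c)$ and $Y(c)=U_{1-y_c}(c)$. Condition on $U_0$, on $U_1$, and on the part of $W$ before stage $r$. The remaining randomness consists of $y$ and $\sigma$, which are independent and uniform. We have three facts.
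\begin{itemize}
\item $F(W)=\Phi(y)$ for a fixed Boolean circuit $\Phi$ of size at most $N^C$ and depth at most $d$.
\item The set $P$ of visited cells of stages $r,\dots,i$ is determined by $(y,\sigma)$, and $|P|\le Mw$. The value $F(X^{Z\cup J})$ is the value of $\Phi$ after flipping $y$ on the cells of $P$ indexed by $J$.
\item Any $K$ coordinates of $a_r=Av_{r-1}$ are an invertible affine function of $\sigma$. Indeed, the other entries of $v_{r-1}$ are fixed, and all $K\times K$ submatrices of $A$ are invertible.
\end{itemize}

Let $Q$ contain each cell of stages $r,\dots,R$ with probability $p=(10D)^{-d}$, independently of everything else. Fixing $y$ outside $Q$ is a $p$-random restriction. By Lemma~\ref{lem:switch}, the restricted circuit has a decision tree of depth at most $D$, except with probability $N^C2^{-D}=N^{-K}$.

When such a tree exists, choose one as a function of the restriction, with no variable repeated on a path. Let $V$ be the set of cells that it queries on inputs within Hamming distance $Mw$ of $y$. The path of such an input is determined by the at most $Mw$ levels at which the answer differs from $y$. So $|V|\le(D+1)^{Mw+1}$.

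If $\cE$ holds, $P\subseteq Q$, and the tree exists, then at least $K$ of the cells $c_{r,1},\dots,c_{r,w}$ lie in $V$. The set $V$ is determined by $(Q,y)$, so it is independent of $\sigma$. By the third fact, any fixed $K$ of these cells lie in $V$ with probability at most $(|V|/N)^K$. Since $Q$ is independent of $(y,\sigma)$, we obtain
\[
p^{Mw}\Pr[\cE]\le\Pr[\cE\text{ and }P\subseteq Q]\le N^{-K}+2^w(D+1)^{(Mw+1)K}N^{-K}.
\]
By~\eqref{eq:depth} we have $p^{-Mw}\le N$. Hence $\Pr[\cE]\le N^{1-K}\poly(\ell)\le N^{-K/2}$.
\end{proof}

\subsection{One Layer of Gates Gains a Constant Number of Stages}

\begin{lemma}\label{lem:layer}
Let $t<d$ and $M<i\le R$. If $\Pr[\cB_{t,r}]\le\varepsilon$ for every $r\in[i-M,i-1]$, then
\[
\Pr[\cB_{t+1,i}]\le M2^{Mw}\varepsilon+1/N.
\]
\end{lemma}

\begin{proof}
Let $\cG$ be the event that $(X^J,Y^J)\notin\cB_{t,r}$ for all $r\in[i-M,i-1]$ and all $J\subseteq[r+1,i]\times[w]$. By Observation~\ref{obs:swap}, $\cG$ fails with probability at most $M2^{Mw}\varepsilon$. When $\cG$ holds, the observation also gives, for all such $r$ and $J$ and every gate $h$ of depth at most $t$,
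\begin{equation}\label{eq:good}
S\mapsto h(X^{J\cup S}),\quad S\subseteq\{r\}\times[w],\quad\text{depends on at most $K-1$ coordinates.}
\end{equation}

Fix a gate $g$ of depth at most $t+1$ that is not a literal. We assume that $g$ is an OR gate. For an AND gate, exchange the roles of $0$ and $1$ below. For a subset $I$ of the inputs of $g$, let $g_I$ be the OR of the gates in $I$. For each $r\in[i-M+1,i]$, let $I_r$ contain each input of $g$ with probability $1/(2K\theta^{i-r+1})$, independently of everything else. Finally, fix a partition of the coordinates of each stage into $3K^3$ \emph{blocks} of size $K$.

Fix a pair $(X,Y)\in\cG$ under which $g$ tracks stage $i$. We will find $r\in[i-M+1,i]$ and a block $Z$ of stage $r-1$ such that
\begin{equation}\label{eq:goal}
\Pr_{I_r}\big[\cE(g_{I_r},Z,i)\big]\ge\tfrac12(8K\theta)^{-K}.
\end{equation}

\paragraph*{Choosing the stage.}
Let $H(J)$ be the set of inputs $h$ of $g$ with $h(X^J)=1$. A \emph{witness for stage $r$} consists of $K$ pairs $(J_k,J'_k)$ of subsets of $[r,i]\times[w]$ such that:
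\begin{itemize}
\item the symmetric differences $J_k\triangle J'_k$ are pairwise disjoint sets of coordinates of stage $r$;
\item $H(J_k)=\emptyset$ and $|H(J'_k)|\ge\theta^{i-r}$ for every $k\in[K]$.
\end{itemize}
There is a witness for stage $i$, since each coordinate on which $g$ depends gives one pair. There is none for stage $i-M$, since $\theta^M>N^C$ exceeds the fan-in of $g$. So we can choose $r\in[i-M+1,i]$ such that stage $r$ has a witness and stage $r-1$ has none. Fix this witness and put $\mu=\theta^{i-r}$.

\paragraph*{Choosing the cut.}
Let $k\in[K]$ and $h\in H(J'_k)$. A block $Z$ of stage $r-1$ \emph{disturbs} the pair $(k,h)$ if $h(X^{J\cup Z})\ne h(X^J)$ for some $J\in\{J'_k,J_1,\dots,J_K\}$. By~\eqref{eq:good} for stage $r-1$, at most $(K+1)(K-1)<K^2$ blocks disturb $(k,h)$. By averaging, for each $k$ at most $2K^2$ blocks disturb $(k,h)$ for more than half of the gates $h\in H(J'_k)$. Call a block \emph{safe} if this happens for no $k$. There are at least $3K^3-2K^3\ge K$ safe blocks.

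Suppose that every safe block $Z$ had an index $k(Z)$ with $|H(J_{k(Z)}\cup Z)|\ge\theta\mu$. Then the pairs $(J_{k(Z)},J_{k(Z)}\cup Z)$, for $K$ distinct safe blocks, would be a witness for stage $r-1$. Hence some safe block $Z$ satisfies $|H(J_k\cup Z)|<\theta\mu$ for all $k$. Fix this block.

\paragraph*{Sampling the inputs.}
Let $H_0=\bigcup_k H(J_k\cup Z)$, so that $|H_0|<K\theta\mu$. For $k\in[K]$, let $H_k$ consist of the gates $h\in H(J'_k)$ such that $Z$ does not disturb $(k,h)$. Since $Z$ is safe, $|H_k|\ge\mu/2$. Each gate in $H_k$ is $1$ on $X^{J'_k\cup Z}$ and is $0$ on $X^{J_{k'}\cup Z}$ for every $k'$. In particular, $H_k$ is disjoint from $H_0$.

The sampling probability of $I_r$ is $1/(2K\theta\mu)$. So $I_r$ misses $H_0$ with probability at least $1/2$. It hits a given $H_k$ with probability at least $1-e^{-1/(4K\theta)}\ge1/(8K\theta)$. By Harris's inequality, it hits all of $H_1,\dots,H_K$ with probability at least $(8K\theta)^{-K}$, and this is independent of missing $H_0$. When both events occur,
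\[
g_{I_r}(X^{Z\cup J_k})=0\quad\text{and}\quad g_{I_r}(X^{Z\cup J'_k})=1\qquad\text{for all }k\in[K].
\]
The function $J\mapsto g_{I_r}(X^{Z\cup J})$ then depends on a coordinate in each of the $K$ disjoint sets $J_k\triangle J'_k$. This proves~\eqref{eq:goal}.

\paragraph*{The union bound.}
There are $3K^3M$ choices of $(r,Z)$. The sets $I_r$ are independent of $(X,Y)$, so Lemma~\ref{lem:detached} applies to every value of $g_{I_r}$. Averaging~\eqref{eq:goal} over $(X,Y)$ gives
\[
\tfrac12(8K\theta)^{-K}\Pr[\cG\text{ and }g\text{ tracks stage }i]\le\sum_{r,Z}\Pr[\cE(g_{I_r},Z,i)]\le3K^3M\cdot N^{-K/2}.
\]
Since $\theta^K=N^{K/4}$, the probability on the left is $O(N^{-K/4})=O(N^{-C-2})$. Its sum over the at most $N^C$ gates $g$ is at most $1/N$.
\end{proof}

We can now prove the lower bound for \chase.

\begin{proof}[Proof of Theorem~\ref{thm:chase}]
If~\eqref{eq:depth} fails, then $d=\Omega(\ell/\log\ell)$ and we are done. Otherwise we show that $d\ge R/M$. Suppose that $R>Md$.

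We have $\cB_{0,i}=\emptyset$ for all $i$. By Lemma~\ref{lem:layer} and induction on $t\le d$,
\[
\Pr[\cB_{t,i}]\le(2M2^{Mw})^t/N\qquad\text{whenever } Mt<i\le R.
\]
Since $d=O(\ell/\log\ell)$, the output gate tracks stage $R$ with probability at most $N^{-1+o(1)}$.

On the other hand, each of the $2^w$ inputs $X^S$ with $S\subseteq\{R\}\times[w]$ is uniform. So with probability at least $3/4$ the circuit is correct on all of them. The correct answer on $X^S$ depends on the coordinate $(R,j)$ exactly when $X(c_{R,j})$ and $Y(c_{R,j})$ differ in their first bit. These are $w$ independent events of probability $1/2$. With probability at least $1/2$, at least $w/2\ge K$ of them occur. Hence the output gate tracks stage $R$ with probability at least $1/4$, a contradiction.
\end{proof}

\section{PRAM Lower Bounds}\label{sec:pram}

\begin{theorem}\label{thm:pram}
For every constant $c$ there is $\gamma>0$ such that the following holds for all large enough $n$, all $\Delta\in[2,n]$ and all $\alpha\ge1$. Suppose that a $c$-bounded PRAM $\alpha$-approximates \setcover on all instances with at most $n$ vertices and sets of size at most $\Delta$. Then its depth is at least $\gamma\log\Delta/\log(\alpha\log n)$.
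\end{theorem}

\begin{proof}
Let $\tau\ge1$ be the depth. We may assume that $\tau\le\log n$. Let $N=2^\ell$ be the largest power of two with $N^4\le n$. Let $C$ be a large enough integer depending only on $c$, and take $w$ and $\kappa$ from Theorem~\ref{thm:chase}. Let $q$ be the least power of two with $q\ge200\alpha\ell^2$, and put
\[
R=\left\lfloor\frac{\log\min\{\Delta,N\}}{3w^2\log q}\right\rfloor.
\]
Then $R\le\ell/\log\ell$ and $R+1=\Omega(\log\Delta/\log(\alpha\log n))$. So it suffices to show that $\tau=\Omega(R)$ when $R\ge1$.

\paragraph*{The instance.}
A stage of \chase takes $w$ lookups and at most $w^2$ steps of the form $(a,b)\mapsto a+\lambda b$, where $\lambda$ is a constant. In the last stage we use such steps to add up the $w$ values. Thus $\chase_{w,R}$ is a lookup program of length $L\le2w^2R$, in which each table entry is a constant or one cell of $X$. We have $q^{L+1}\le\min\{\Delta,N\}$, so Lemma~\ref{lem:gap} gives an admissible instance. By part~(c) of the lemma, each bit of its encoding is a literal of $X$.

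\paragraph*{Reading the answer.}
Put $\Lambda=\alpha(L+2)\le2\alpha\ell$, and suppose that the algorithm succeeds. Its output has value at most $\Lambda$ if the program accepts, and at least $q/\ell\ge100\Lambda$ if it rejects. If the output is a number, we compare it with $\Lambda$.

If the output is a vector of weights $\xi_S$, we mark each set $S$ independently with probability $\min\{1,\xi_S/(10\Lambda)\}$, and accept if no set is marked. This test errs with probability at most $1/10$ in the accepting case and at most $e^{-10}$ in the rejecting case. We implement it by comparing each $\xi_S$ with a random threshold. For fixed thresholds, it is an AND of functions of single words.

Altogether we answer correctly with probability at least $0.6$. The majority of $O(w)$ independent runs errs with probability at most $2^{-w-2}$. By averaging, we can fix all random choices so that it errs on at most this fraction of the inputs $X$.

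\paragraph*{The circuit.}
With the randomness fixed, a PRAM step can be simulated in constant depth and size $n^{O(c)}$~\cite{SV84}. Indeed, each local update is a function of $O(c\log n)$ bits and has a DNF of that size. A read is an OR over addresses. A write is an OR over processors of the condition that this processor writes to the word and no earlier one does. Negations can be pushed to the literals by doubling the size.

The test and the majority add constant depth. We obtain a circuit of depth $O(\tau)$ and size $\tau n^{O(c)}$, up to a constant factor that depends on $w$. The exponent does not depend on $w$, and $n<16N^4$. So the size is at most $N^C$ for our choice of $C$ and large $n$. Theorem~\ref{thm:chase} now gives $\tau=\Omega(\kappa R)$.
\end{proof}

\begin{corollary}\label{cor:others}
A $c$-bounded PRAM needs depth $\Omega(\log n/\log(\alpha\log n))$ to find an $\alpha$-approximate solution, or an $\alpha$-approximation of the optimum value, for each of the following problems:
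\begin{itemize}
\item minimum dominating set in graphs with at most $n$ vertices;
\item covering or packing linear programs with $0/1$ coefficients and at most $n$ rows and columns.
\end{itemize}
\end{corollary}
\begin{proof}
The proof above, with $\Delta=n$, uses only that each input bit is a literal and that the value of the output has a gap of $100$. For dominating set, take the bipartite graph of the instance and add a vertex adjacent to all sets. The domination number lies between $\OPT$ and $\OPT+1\le2\,\OPT$, so we can use the construction for the ratio $2\alpha$. Fractional set cover is a covering program. Its dual is a packing program with the same optimum $\OPT^*$. An $\alpha$-approximate solution of the dual has value at most $L+2$ in the accepting case and at least $100(L+2)$ in the rejecting case.
\end{proof}

\section{Consequences for MPC}\label{sec:mpc}

\begin{theorem}\label{thm:mpc}
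Let $\delta\in(0,1/4)$ be a constant. Suppose that an MPC algorithm with $n^\delta$ space per machine and polynomial total space $\poly(\log n)$-approximates \setcover in $\rho(n)\ge1$ rounds on all instances with at most $n$ vertices. Then every lookup program of length $L\le N$ can be evaluated with high probability in
\[
O\left(\rho(N^4)\cdot\left\lceil\frac{L\log\log N}{\log N}\right\rceil\right)
\]
rounds, with $O(N^{4\delta})$ space per machine and polynomial total space.
\end{theorem}
\begin{proof}
Let $\alpha$ be the ratio for $n=N^4$, and choose $q$ as in Section~\ref{sec:pram}. Let $L_0=\Theta(\log N/\log\log N)$ be the largest integer with $q^{L_0+1}\le N$. We evaluate the program in pieces of at most $L_0$ steps.

Suppose that all registers before the current piece are known. Substituting their values into the tables turns the piece into a lookup program of its own. Each bit of each of its registers is the acceptance bit of a program of length at most $L_0$: stop at that register and permute the bits in its table. We build the instance of Lemma~\ref{lem:gap} for each of these at most $L_0\ell$ programs, and run $O(\log N)$ independent copies of the algorithm on it. All copies run in parallel on separate machines. The values of the outputs determine each bit by a majority vote, with high probability.

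By part~(c) of the lemma, building the instances only requires copying table entries to prescribed places. This, and summing the outputs, takes $O(1/\delta)$ rounds by standard primitives~\cite{GSZ11}. So each piece takes $O(\rho(N^4))$ rounds.
\end{proof}

The MPC analogue of Theorem~\ref{thm:chase} would state that, for some $\delta_0>0$ and every $C$, there is a $w$ for which \chase with $R=\lfloor\ell/\log\ell\rfloor$ stages needs $\Omega(R)$ rounds with $N^{\delta_0}$ space per machine and $N^C$ total space. Under this unproved hypothesis, Theorem~\ref{thm:mpc} shows that polylogarithmic approximation of \setcover needs $\Omega(\log n/\log\log n)$ rounds whenever $\delta<\min\{\delta_0,1\}/4$.

\end{document}
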